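\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sess}{\sigma_{ess}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Ergodically modulated Jacobi matrices]{Spectral properties of unbounded Jacobi matrices with ergodically modulated weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B36, 47B80. Secondary: 42C05, 60J80, 60K37}
\keywords{Jacobi matrix, Lyapunov exponent, sum rule, birth and death process, random environment}

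\begin{document}

\begin{abstract}
We study Jacobi matrices whose entries are growing weights multiplied by a bounded stationary ergodic sequence. No periodicity, smallness or mixing is assumed. We prove a two-sided sum rule: the expected local Szeg\H{o} integral of the spectral measure is finite if and only if a series built from the Lyapunov exponent of the modulation converges. For power weights we show that the essential spectrum is empty, a half-line or the whole line. The results are applied to the questions of Chihara and of Roehner and Valent. A birth and death process with rates of order $n^\kappa$, $0<\kappa<2$, in a stationary environment without drift has a full half-line as its spectrum. For independent environments we determine exactly when absolutely continuous spectrum is present.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_n>0$ and $b_n\in\R$ for $n\ge0$. The \emph{Jacobi matrix} $C$ with these entries acts by
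\[
 (Cu)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad u_{-1}=0,
\]
on those $u\in\ell^2$ for which $Cu\in\ell^2$. When $C$ is self-adjoint, we write $\mu$ for its spectral measure at $\delta_0$ and $\mu'$ for the density of the absolutely continuous part of $\mu$. The problem of describing $\sigma(C)$ and $\mu$ for unbounded entries comes from orthogonal polynomials on infinite intervals and from birth and death processes.

The usual methods need very regular entries. \'Swiderski \cite{Sw} identified the spectrum as a line or a half-line when the entries are almost monotonic. Oscillations as large as the entries themselves are well understood when they are periodic. That theory was started by Janas and Naboko \cite{JN} and developed in, among others, \cite{DN,ST1,ST2}. It shows that the spectrum is governed by the position of $0$ relative to the bands of a periodic matrix. Breuer \cite{Br} treated independent random perturbations of lower order than the weights. We know of no general result for non-periodic oscillations of full size, which are the subject of this article.

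Let $T$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$. A \emph{modulation} is a pair of sequences $\alpha_n=\alpha(T^n\omega)>0$, $\beta_n=\beta(T^n\omega)\in\R$, $n\in\Z$, where $\alpha$, $1/\alpha$ and $\beta$ are bounded measurable functions. Let $J$ be the Jacobi matrix on $\ell^2(\Z)$ with these entries, and let $\gamma\ge0$ be its Lyapunov exponent. Given non-random weights $A_n>0$, we consider
\begin{equation}\label{model}
 a_n=\sqrt{A_nA_{n+1}}\,\alpha_n,\qquad b_n=A_n\beta_n\qquad(n\ge0).
\end{equation}
A modulation is of \emph{birth and death type} if
\[
 \alpha_n=\sqrt{p_nq_{n+1}},\qquad \beta_n=p_n+q_n,
\]
where $p_n=p(T^n\omega)$ and $q_n=q(T^n\omega)$ lie between two positive constants. Throughout the article, \emph{either $\theta=1$ and the modulation is arbitrary, or $\theta=1/2$ and the modulation is of birth and death type}.

The central result is a sum rule.

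\begin{thmx}\label{A}
Suppose that
\begin{flalign}
 \tag{a} &A_0=1,\qquad \inf_n A_n>0, &\\
 \tag{b} &\sum_{n=0}^\infty\big(A_{n+1}^{\theta/2}-A_n^{\theta/2}\big)^2<\infty.
\end{flalign}
Then the matrix $C$ given by \eqref{model} is self-adjoint. For a nonnegative $\phi\in C_c^\infty(\R)$ put
\[
 \Gamma=\sum_{n=0}^\infty\int\phi(x)\,\gamma(x/A_n)\,dx\in[0,\infty].
\]
Then
\[
 \Gamma-K\le-\E\int\phi(x)\log\mu'(x)\,dx\le4\Gamma+K,
\]
where $K<\infty$ depends only on $\phi$, the bounds on the modulation, the infimum in \textup{(a)} and the sum in \textup{(b)}.
\end{thmx}

The condition $A_0=1$ is a normalization, and the weights need not be monotonic. For $A_n\equiv1$ we recover the fact, due to Kotani \cite{Ko}, that $\mu'>0$ almost everywhere on an interval where $\gamma$ vanishes. For power weights the series becomes an integral test.

\begin{corx}\label{B}
Let $A_n=(n+1)^\kappa$ with $0<\kappa<1/\theta$, and let $I\subset(0,\infty)$ be a compact interval of positive length. Then $\E\int_I\log\mu'\,dx>-\infty$ if and only if
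\begin{equation}\label{test}
 \int_0^1\frac{\gamma(t)}{t^{1+1/\kappa}}\,dt<\infty.
\end{equation}
In particular, \eqref{test} implies that almost surely $\mu'>0$ almost everywhere on $(0,\infty)$. The same holds on $(-\infty,0)$ with $\gamma(-t)$ in place of $\gamma(t)$.
\end{corx}

Thus the band structure of the periodic theory is replaced by the order to which $\gamma$ vanishes at one point. The operator $J$ may have pure point spectrum while the absolutely continuous spectrum of $C$ is $\R$; see Example~\ref{dimer}. The shape of the essential spectrum can be found without any condition on $\gamma$.

\begin{thmx}\label{C}
Let $A_n=(n+1)^\kappa$ with $0<\kappa<1/\theta$. Then $\sess(C)$ is almost surely equal to a non-random set, which is one of
\[
 \emptyset,\qquad[0,\infty),\qquad(-\infty,0],\qquad\R.
\]
If $\gamma(0)=0$, this set is not empty. If $\gamma(0)>0$, then $\mu$ is almost surely singular.
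\end{thmx}

The work \cite{Sw} was motivated by two questions. Chihara \cite{Ch1,Ch2} asked whether the essential spectrum is a half-line when $b_n\to\infty$, $a_n^2/(b_nb_{n+1})\to1/4$ and $\inf\sess(C)$ is finite. Roehner and Valent \cite{RV} expected the generator $Q$ of a birth and death process with rates $\lambda_n\sim\mu_n\sim cn^\kappa$, $0<\kappa\le2$, to have continuous spectrum. This needs extra hypotheses, as discussed in \cite[Section~5]{Sw}. We address both questions in a stationary environment, that is, for
\begin{equation}\label{rates}
 \lambda_n=(n+1)^\kappa p_n,\qquad\mu_n=(n+1)^\kappa q_n.
\end{equation}
In this case $-Q$ is unitarily equivalent to the matrix \eqref{model} with $A_n=(n+1)^\kappa$.

\begin{thmx}\label{D}
Let the rates be given by \eqref{rates} with $0<\kappa<2$.
\begin{enumerate}
\item[(i)] Either $\sigma(Q)$ is almost surely discrete, or $\sigma(Q)=(-\infty,0]$ almost surely. The second case occurs whenever $\E\log(p_0/q_0)=0$.
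\item[(ii)] Let $p_n=1/(s_nr_n)$ and $q_n=1/(s_nr_{n-1})$, where the masses $s_n=s(T^n\omega)$ and the resistances $r_n=r(T^n\omega)$ lie between two positive constants. If $\kappa>2/3$, then \eqref{test} is equivalent to
\[
 \sum_{L=1}^\infty L^{2/\kappa-4}\,\E S_L^2<\infty,\qquad
 S_L=\sum_{n=0}^{L-1}\Big(\frac{s_n}{\E s_0}-\frac{r_n}{\E r_0}\Big).
\]
\item[(iii)] Let the pairs $(p_n,q_n)$ be independent. Then \eqref{test} holds if and only if $p_0=q_0$ almost surely and, in addition, $\kappa>1$ or $p_0$ is non-random. If \eqref{test} fails, the spectrum of $Q$ is almost surely purely singular.
\end{enumerate}
\end{thmx}

The endpoint $\kappa=1/\theta$ is not covered, and for $\kappa=2$ the statements become false (Example~\ref{hardy}). For a general modulation, failure of \eqref{test} is shown to destroy the averaged Szeg\H{o} condition; we do not claim that it always destroys the absolutely continuous spectrum. Embedded singular spectrum is excluded only for almost every boundary condition (Remark~\ref{pure}).

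Here is the idea behind Theorem~\ref{A}. The eigenvalue equation for $C$ is equivalent to $(Ju)_n=(x/A_n)u_n$. Near the site $n$ this resembles the ergodic equation at energy $x/A_n$, which suggests $\log\mu'(x)\approx-2\sum_n\gamma(x/A_n)$. In our generality the transfer matrices cannot be diagonalized at real energies. We therefore prove a formula of this kind for determinants at complex energies $z$, with an error $O((\im z)^{-3})$ that is uniform in the size of the matrix (Proposition~\ref{local}). It is deterministic, and it is related to the formula of Kac, Murdock and Szeg\H{o} \cite{KMS} for slowly varying entries. Uncontrolled boundary terms are avoided by letting the weights return to their initial value. The lower bound is obtained by running through the same weights at two different speeds.

The use of logarithmic integrals and their semicontinuity goes back to Deift and Killip \cite{DK} and Killip and Simon \cite{KS}. Localizing in energy through bounds that deteriorate near the real axis is an idea of Killip \cite{Ki}; Denisov \cite{De} used such bounds for potentials of square summable variation. Bessonov and Denisov \cite{BD} characterized the strings whose logarithmic integral over the whole half-line converges. That condition implies indeterminacy of the moment problem, so it never holds here. For Theorem~\ref{D}(iii), compare the spectral transitions found by Delyon, Simon and Souillard \cite{DSS} for random potentials in an electric field.

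Section~\ref{tools} collects standard facts, and Section~\ref{main} contains the proof of Theorem~\ref{A}. Corollary~\ref{B} and Theorem~\ref{C} are proved in Section~\ref{special}, and Theorem~\ref{D} in Section~\ref{appl}. Section~\ref{examples} gives examples.

\section{Tools}\label{tools}

We write $z=x+iy$ for points of the upper half-plane $\CC_+$. Sequences are identified with multiplication operators, $J_\Lambda$ is the restriction of $J$ to an interval $\Lambda\subset\Z$, and $\Pi_n$ is the projection onto $\delta_n$. The letters $K$ and $c$ denote positive constants that may change from line to line.

Let $\nu_k$ be the spectral measure of $J$ at $\delta_k$. Let $m_n$ and $\widehat m_n$ be the Weyl functions, that is, the first diagonal entries of the resolvents, of the restrictions of $C$ and $J$ to $[n,\infty)$. Thus
\begin{equation}\label{ricc}
 1/m_n=b_n-z-a_n^2m_{n+1},\qquad 1/\widehat m_n=\beta_n-z-\alpha_n^2\widehat m_{n+1}.
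\end{equation}
Let $\mathcal T_n(z)$ map $(u_0,u_{-1})$ to $(u_n,u_{n-1})$ for solutions of $Ju=zu$. Then $n^{-1}\log\|\mathcal T_n(z)\|\to\gamma(z)$ almost surely and in mean, and (see \cite[Chapter~5]{Te})
\begin{align}
 \gamma(z)&=\E\int\log|t-z|\,d\nu_0(t)-\E\log\alpha_0&&(z\in\CC),\label{thouless}\\
 \gamma(z)&=-\E\log|\alpha_0\widehat m_0(z)|&&(z\in\CC_+).\label{gm}
\end{align}
By \eqref{thouless}, $\nu_k(\{0\})=0$ almost surely.

A Herglotz function is an analytic map $h\colon\CC_+\to\CC_+$. Since $\log h$ has bounded imaginary part, $\log|h(\cdot+iy)|$ converges in $L^2_{loc}$ as $y\downarrow0$. Its $L^2$ norm on a fixed bounded interval is at most $K(1+|\log|h(i)||)$ for $0\le y\le1$.

Let $n\ge1$, let $B_0=1,B_1,\dots,B_n$ be positive, and let $h$ be a Herglotz function. Then
\begin{equation}\label{F}
 F(z)=\big\langle(J_{[0,n]}-zB^{-1}-h(z)\Pi_n)^{-1}\delta_0,\delta_0\big\rangle
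\end{equation}
is the Stieltjes transform of a probability measure. By the resolvent identity and Cramer's rule, its absolutely continuous part has density
\begin{equation}\label{dens}
 \frac{\im F(x)}{\pi}=\frac{(\alpha_0\cdots\alpha_{n-1})^2\,\im h(x)}{\pi\,|\det(J_{[0,n]}-xB^{-1}-h(x)\Pi_n)|^2}.
\end{equation}
Suppose that $C$ is self-adjoint and $B_k=A_k$. Then $F=m_0$ for $h=\alpha_n^2A_{n+1}m_{n+1}$. Moreover $F(z)\to m_0(z)$ as $n\to\infty$, uniformly in $h$, because the Weyl disks shrink to a point \cite[Chapter~2]{Te}.

We also need the semicontinuity of entropy \cite[Section~5]{KS}. If probability measures $\tau_n$ converge weakly to a probability measure $\tau$, and $0\le\phi\in C_c(\R)$, then
\begin{equation}\label{usc}
 \limsup_{n\to\infty}\int\phi\log\tau_n'\,dx\le\int\phi\log\tau'\,dx\le\|\phi\|_\infty.
\end{equation}

For a modulation of birth and death type, let $D$ be the Jacobi matrix with zero diagonal and off-diagonal entries
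\[
 d_{2n}=\sqrt{A_nq_n},\qquad d_{2n+1}=\sqrt{A_np_n}.
\]
As a matrix, $C$ is the restriction of $D^2$ to the odd sites; compare \cite[Proposition~3]{Sw}.

\begin{prop}\label{sa}
Under the assumptions of Theorem~\ref{A}, $C$ is self-adjoint. If $\theta=1/2$, then $D$ is self-adjoint, $C\ge0$ and $\sess(C)=\{t^2:t\in\sess(D)\}$.
\end{prop}

\begin{proof}
By (b) and the Cauchy--Schwarz inequality, $A_n^\theta=O(n)$. So Carleman's criterion applies to $C$ if $\theta=1$, and to $D$ if $\theta=1/2$.

Let $\theta=1/2$. Then $C\ge0$ on finitely supported sequences, and it suffices to show that a real solution $u\in\ell^2$ of $(C+1)u=0$ vanishes. Let $\chi$ equal $1$ on $[0,N]$, vanish on $[2N,\infty)$ and be linear in between. Since $a_n=O(n^2)$,
\[
 \|\chi u\|^2\le\langle(C+1)\chi u,\chi u\rangle=-\sum_na_n(\chi_{n+1}-\chi_n)^2u_nu_{n+1}\le K\sum_{n\ge N}u_n^2.
\]
Letting $N\to\infty$ gives $u=0$. Hence $C$ is self-adjoint and equals the odd part of $D^2$. Finally, $D$ interchanges even and odd sites and $\dim\ker D\le1$, so the even and odd parts of $D^2$ have the same essential spectrum.
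\end{proof}

The next estimate is of Combes--Thomas type; see also the appendix of \cite{Br}.

\begin{prop}\label{CT}
Let $H=B^{1/2}J_\Lambda B^{1/2}$, where $\Lambda$ is a finite interval and $B$ is a positive sequence. Let $j\le l$ be in $\Lambda$, and let $B_k\ge1/R$ and $B_{k+1}\le RB_k$ for $j\le k<l$. Then for $z\in\CC_+$ with $|z|\le R$,
\[
 \|1_{\le j}(H-z)^{-1}1_{\ge l}\|\le\frac4y\exp\Big(-cy\sum_{k=j}^{l-1}B_k^{-\theta}\Big),
\]
where $c$ depends only on $R$ and the bounds on the modulation.
\end{prop}

\begin{proof}
Let $g$ be a real sequence with $|H_{k,k+1}\sinh(g_k-g_{k+1})|\le y/4$. Then the skew-symmetric part of $e^gHe^{-g}$ has norm at most $y/2$, so $\|e^g(H-z)^{-1}e^{-g}\|\le2/y$. If $\theta=1$, take $g_k-g_{k+1}=cy/B_k$ for $j\le k<l$, and $g_k=g_{k+1}$ otherwise.

If $\theta=1/2$, form $D$ with the weights $B$ on the sites $2\min\Lambda,\dots,2\max\Lambda+2$. Let $\zeta=\sqrt z\in\CC_+$. The odd block of $(D-\zeta)^{-1}$ is $\zeta(H-z)^{-1}$. Apply the same argument to $D$ and $\zeta$, with $g_{2k+1}-g_{2k+2}=c\im\zeta/\sqrt{B_k}$ for $j\le k<l$, and use $2|\zeta|\im\zeta\ge y$.
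\end{proof}

\begin{prop}\label{bdry}
Let $\phi\in C_c^\infty(\R)$. Let $G$ be harmonic in $\CC_+$ with $|G(x+iy)|\le y^{-3}$ for $x\in\supp\phi$ and $0<y\le2$. Then $|\int\phi(x)G(x+iy)\,dx|\le K(\phi)$ for $0<y\le1$.
\end{prop}

\begin{proof}
Denote the integral by $f(y)$. By harmonicity, $f^{(4)}(y)=\int\phi^{(4)}(x)G(x+iy)\,dx=O(y^{-3})$. Since $f$ and $f^{(4)}$ are bounded on $[1,2]$, so are the intermediate derivatives. Taylor's formula at $1$ gives $|f(y)|\le K+K\int_y^1(t-y)^3t^{-3}\,dt\le2K$.
\end{proof}

\section{Proof of the main theorem}\label{main}

Fix $\phi$. Choose $R$ so large that $A_n\ge1/R$, the sum in (b) is at most $R/3$, and $\supp\phi\subset[-R+2,R-2]$. In this section $z\in\CC_+$, $|z|\le R$, and all constants depend only on $\phi$, $R$ and the bounds on the modulation.

A \emph{loop} is a sequence $B=(B_0,\dots,B_N)$, $N\ge1$, such that
\[
 B_0=B_N=1,\qquad B_k\ge1/R,\qquad\sum_{k=0}^{N-1}e_k^2\le R,\quad\text{where }e_k=|B_{k+1}^{\theta/2}-B_k^{\theta/2}|.
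\]
These conditions imply $c\le B_{k+1}/B_k\le K$. We put $B_k=1$ outside $[0,N]$. The key estimate says that in the determinant of $J-zB^{-1}$ each site may be treated as if the weights were constant.

\begin{prop}\label{local}
Let $B$ be a loop and $\Lambda\supset[0,N]$ a finite interval. Let $\nu_k^\Lambda$ be the spectral measure of $J_\Lambda$ at $\delta_k$. Then for every $\omega$,
\[
 \left|\log\left|\frac{\det(J_\Lambda-zB^{-1})}{\det(J_\Lambda-z)}\right|
 -\sum_{k=0}^N\int\log\left|\frac{\xi-z/B_k}{\xi-z}\right|d\nu_k^\Lambda(\xi)\right|\le Ky^{-3}.
\]
\end{prop}

\begin{proof}
For $w\in\R^\Lambda$ put $\Psi(w)=\log|\det(J_\Lambda-ze^w)|$ and $G(w)=(e^{-w/2}J_\Lambda e^{-w/2}-z)^{-1}$. Then
\begin{equation}\label{der}
 \partial_k\Psi=-\re(zG_{kk}),\qquad\partial_n\partial_k\Psi=-\re(z^2G_{nk}^2)\quad(n\ne k).
\end{equation}
Let $v$ be the piecewise linear function on $[0,N]$ with $v(k)=-\log B_k$. For $0\le s\le t\le N$ we freeze it outside $[s,t]$:
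\[
 w^{s,t}_k=v\big(\min(\max(k,s),t)\big),\qquad k\in\Lambda.
\]
Thus $w^{0,0}=0$, $w^{0,N}=-\log B$, and $w^{t,t}$ is the constant sequence $v(t)$. Differentiating first in $t$ and then in $s$, we get
\begin{align*}
 \Psi(w^{0,N})-\Psi(0)&=\int_0^Nv'(t)\sum_{k>t}\partial_k\Psi(w^{0,t})\,dt\\
 &=\int_0^Nv'(t)\sum_{k>t}\partial_k\Psi(w^{t,t})\,dt
 -\int_0^N\!\!\int_0^tv'(s)v'(t)\,\mathcal H(s,t)\,ds\,dt,
\end{align*}
where $\mathcal H(s,t)=\sum_{n<s}\sum_{k>t}\partial_n\partial_k\Psi(w^{s,t})$. By \eqref{der},
\[
 v'(t)\,\partial_k\Psi(w^{t,t})=\frac{d}{dt}\int\log|\xi-ze^{v(t)}|\,d\nu_k^\Lambda(\xi).
\]
Integrating over $0<t<\min(k,N)$ and summing over $k$, we see that the single integral in the second line equals the sum in the statement.

It remains to bound the double integral. The block $1_{<s}G1_{>t}$ of the inverse of a Jacobi matrix has rank at most one, so its Hilbert--Schmidt norm equals its operator norm. Let $s\in(j,j+1)$ and $t\in(l,l+1)$, where $j\le l$. On $[j+1,l]$ the sequence $w^{s,t}$ agrees with $-\log B$. Put $\ell_j=\sum_{0\le k<j}B_k^{-\theta}$. By \eqref{der} and Proposition~\ref{CT} (or by $\|G\|\le1/y$ if $j=l$),
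\[
 |\mathcal H(s,t)|\le Ky^{-2}e^{-cy|\ell_l-\ell_j|}.
\]
On $(j,j+1)$ we have $|v'|\le Ke_jB_j^{-\theta/2}$. Moreover $2e_je_l(B_jB_l)^{-\theta/2}\le e_j^2B_l^{-\theta}+e_l^2B_j^{-\theta}$. Hence the double integral is bounded by
\[
 Ky^{-2}\sum_je_j^2\sum_lB_l^{-\theta}e^{-cy|\ell_l-\ell_j|}.
\]
Since $B_l^{-\theta}=\ell_{l+1}-\ell_l\le K$, the inner sum is at most $K\int_\R e^{-cy|u|}\,du\le K/y$.
\end{proof}

For a loop $B$ define the polynomial
\[
 E_B(z)=\frac{\det(J_{[0,N]}-zB^{-1}-i\Pi_N)}{\alpha_0\cdots\alpha_{N-1}}.
\]
It has no zeros with $\im z\ge0$, because a null vector $u$ would have $u_N=0$ and hence vanish. By \eqref{dens}, $\rho_B=1/(\pi|E_B|^2)$ is a probability density on $\R$, whose Stieltjes transform is \eqref{F} with $n=N$ and $h=i$. Write $\gamma_\phi(a)=\int\phi(x)\gamma(x/a)\,dx$.

\begin{cor}\label{loop}
For every loop $B$,
\begin{align}
 \Big|\E\log|E_B(z)|-\sum_{k=0}^N\gamma(z/B_k)\Big|&\le Ky^{-3},\label{complex}\\
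 \Big|\E\int\phi\log\rho_B\,dx+2\sum_{k=0}^N\gamma_\phi(B_k)\Big|&\le K.\label{real}
\end{align}
\end{cor}

\begin{proof}
For numbers $h_\pm$ with $\im h_\pm\ge0$ and $|h_\pm|\le K/y$, put
\[
 X=J_{[0,N]}-zB^{-1}-h_-\Pi_0-h_+\Pi_N,\qquad\Delta_B(h_-,h_+)=\log|\det X|.
\]
Because $B_0=B_N=1$, we have $|\langle Xu,u\rangle|\ge y(|u_0|^2+|u_N|^2)$. So the four corner entries of $X^{-1}$ are bounded by $1/y$. By the formula for a rank two perturbation, the quotient of the determinants for any two choices of $h_\pm$ is bounded by $Ky^{-4}$. In particular, a change of $h_\pm$ changes $\Delta_B$ by $O(y^{-3})$. The same is true for the function $\Delta_1$ associated with the constant loop.

Eliminating the sites outside $[0,N]$ shows that the first term in Proposition~\ref{local} equals $\Delta_B(h_-,h_+)-\Delta_1(h_-,h_+)$ for some $h_\pm$ as above. Change the boundary terms and let $\Lambda\uparrow\Z$, so that $\nu_k^\Lambda\to\nu_k$ weakly. We obtain
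\[
 \Delta_B(0,i)=\Delta_1(0,\alpha_N^2\widehat m_{N+1})+\sum_{k=0}^N\int\log\left|\frac{\xi-z/B_k}{\xi-z}\right|d\nu_k(\xi)+O(y^{-3}).
\]
By \eqref{ricc}, the first term on the right is $-\sum_{k=0}^N\log|\widehat m_k|$. Taking expectations and using \eqref{thouless} and \eqref{gm} gives \eqref{complex}.

The difference in \eqref{complex} is harmonic in $\CC_+$, so Proposition~\ref{bdry} applies to it. As $y\downarrow0$, both $|E_B(x+iy)|$ and $\gamma((x+iy)/B_k)$ decrease to their values at $y=0$. Monotone convergence yields \eqref{real}.
\end{proof}

By stationarity, the corollary remains true when the loop is placed on any other interval of sites.

\begin{proof}[Proof of Theorem~\ref{A}]
Self-adjointness was shown in Proposition~\ref{sa}.

\emph{The upper bound.} Take the loop $B=(A_0,\dots,A_{n-1},A_n,A_{n-1},\dots,A_0)$. After elimination of the sites beyond $n$, the Stieltjes transform of $\rho_B$ takes the form \eqref{F} with weights $A_0,\dots,A_n$. Hence $\rho_B\,dx\to\mu$ weakly as $n\to\infty$, for every $\omega$. By \eqref{usc}, Fatou's lemma and \eqref{real},
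\[
 \E\int\phi\log\mu'\,dx\ge\limsup_{n\to\infty}\E\int\phi\log\rho_B\,dx\ge-4\Gamma-K.
\]

\emph{The lower bound.} Fix $n\ge3$. Let $P$ be the set of all even, or of all odd, integers in $[1,n-1]$. Let $U_1=(A_0,\dots,A_n)$, and let $U_2$ be obtained from $U_1$ by deleting the terms with indices in $P$. Place both words on consecutive sites so that they \emph{end} at the site $n$. Starting at the site $n+1$, place one of the words
\begin{gather*}
 V_n=(A_{n-1},\dots,A_0),\qquad V_\infty=(A_{n+1},A_{n+2},\dots),\\
 V_l=(A_{n+1},\dots,A_l,A_{l-1},\dots,A_0)\quad(n<l<\infty).
\end{gather*}
Deleting non-adjacent terms at most doubles the sum of squared increments. Hence for finite $l$ the concatenations $U_1V_l$ and $U_2V_l$ are loops.

In the matrix that defines $E_{U_aV_l}$, eliminate all sites except $n$. The remaining entry is $-(M_a+h_l)$, where
\[
 M_a=z/A_n-\beta_n+\alpha_{n-1}^2g_a,\qquad h_l=\alpha_n^2\widetilde g_l.
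\]
Here $g_a$ is the last diagonal entry of the inverse of the block to the left of $n$, and $\widetilde g_l$ is the first diagonal entry of the inverse of the block to the right of $n$. Both are Herglotz functions. Thus $E_{U_aV_l}$ is the product of $M_a+h_l$, a factor independent of $l$, and a factor independent of $a$. Consequently
\[
 X_l:=\frac{(M_1+h_n)(M_2+h_l)}{(M_1+h_l)(M_2+h_n)}=\frac{E_{U_1V_n}E_{U_2V_l}}{E_{U_1V_l}E_{U_2V_n}}.
\]
Apply \eqref{complex} to these four loops. The sums of Lyapunov exponents cancel, and so
\begin{equation}\label{cross}
 \big|\E\log|X_l(z)|\big|\le Ky^{-3}.
\end{equation}
As $l\to\infty$ we have $h_l\to h_\infty:=\alpha_n^2A_{n+1}m_{n+1}$. For fixed $n$ and $z$, each $|M_a+h_l|$ lies between $y/A_n$ and a bound independent of $l$ and $\omega$. Therefore \eqref{cross} holds for $l=\infty$ as well. Proposition~\ref{bdry} and the $L^2_{loc}$ convergence of logarithms of Herglotz functions now give
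\begin{equation}\label{cross2}
 \Big|\E\int\phi(x)\log|X_\infty(x)|\,dx\Big|\le K,
\end{equation}
with $K$ independent of $n$.

Let $\rho_{a,l}$ be the density \eqref{dens} for the word $U_a$ and the function $h_l$. Then $\rho_{a,n}=\rho_{U_aV_n}$ and $\rho_{1,\infty}=\mu'$. Moreover, $\rho_{a,l}$ equals $\im h_l/|M_a+h_l|^2$ times a factor independent of $l$. Hence, almost everywhere,
\[
 \mu'=|X_\infty|^2\,\rho_{2,\infty}\,\frac{\rho_{1,n}}{\rho_{2,n}}.
\]
Take logarithms, integrate against $\phi$ and average. We use \eqref{cross2} for the first factor, the last inequality in \eqref{usc} for the second, and \eqref{real} for the quotient. This gives
\[
 \E\int\phi\log\mu'\,dx\le K-2\sum_{k\in P}\gamma_\phi(A_k).
\]
Average over the two choices of $P$ and let $n\to\infty$. Since $\gamma_\phi(A_0)\le K$, the lower bound follows.
\end{proof}

\section{The special case of power weights}\label{special}

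From now on $A_n=(n+1)^\kappa$ with $0<\kappa<1/\theta$. The terms of the series in (b) are $O(n^{\kappa\theta-2})$, so Theorem~\ref{A} applies.

\begin{proof}[Proof of Corollary~\ref{B}]
Let $0\le\phi\in C_c^\infty(0,\infty)$, $\phi\ne0$. Then
\[
 \Gamma=\int_0^\infty\gamma(t)\sum_{n=0}^\infty A_n\phi(tA_n)\,dt.
\]
The inner sum is continuous and vanishes for large $t$. Multiplied by $t^{1+1/\kappa}$, it is a Riemann sum with mesh $t^{1/\kappa}$ for $\int_0^\infty s^\kappa\phi(s^\kappa)\,ds>0$. Hence $\Gamma<\infty$ is equivalent to \eqref{test}. Apply Theorem~\ref{A} with $\phi\ge1_I$ and with $\phi\le1_I$, and note that $\int\log^+\mu'\,dx\le1$. The negative half-line is treated in the same way.
\end{proof}

\begin{remark}\label{pure}
Suppose that $\mu'>0$ almost everywhere on $(0,\infty)$. If $b_0$ is changed, the singular part of the new measure in $(0,\infty)$ is carried by a fixed null set, namely the set where $m_0(x+i0)$ is real. By spectral averaging \cite{SW}, for Lebesgue almost every value of $b_0$ the spectrum in $(0,\infty)$ is purely absolutely continuous.
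\end{remark}

To prove Theorem~\ref{C} we first describe $\sess(C)$ in terms of $J$. The following statement is deterministic.

\begin{prop}\label{weyl}
Let $\kappa<1$ and let $I$ be a compact interval.
\begin{enumerate}
\item[(i)] If $\sess(C)$ meets the interior of $I$, then $\nu_n(I/A_n)\ge n^{-2}$ for infinitely many $n$.
\item[(ii)] If $\nu_n(I/A_n)\ge n^{-5}$ for infinitely many $n$, then $\sess(C)$ meets $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a>0$, let $v$ be finitely supported in $[1,\infty)$, and put $f=A^{1/2}v$. Then
\begin{equation}\label{conv}
 (aJ-\lambda)f=aA^{-1/2}(C-\lambda)v+\lambda(a/A-1)f.
\end{equation}

(i) Let $\lambda\in\sess(C)$ be an interior point of $I$, and let $\eta>0$ be small. There are finitely supported unit vectors $u$, with supports arbitrarily far from $0$, such that $\|(C-\lambda)u\|\le\eta/2$. Put $\chi(t)=\cos(\pi t/2)1_{[-1,1]}(t)$ and $\chi_j(k)=\chi(\eta^{-1}\log A_k-j)$, so that $\sum_j\chi_j^2=1$. We have $a_k|\chi_j(k+1)-\chi_j(k)|\le Kk^{\kappa-1}/\eta$, and for large $k$ this quantity is nonzero for at most three $j$. If the support of $u$ is far enough from $0$, it follows that
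\[
 \sum_j\|(C-\lambda)\chi_ju\|^2\le\eta^2=\eta^2\sum_j\|\chi_ju\|^2.
\]
So some $v=\chi_ju\ne0$ satisfies $\|(C-\lambda)v\|\le\eta\|v\|$. For small $\eta$ its support lies in an interval $[N,2N]$ with $N$ large. On this support and at adjacent sites, $A_k/a=1+O(\eta)$, where $a=e^{\eta j}$.

By \eqref{conv}, $\|(aJ-\lambda)f\|\le K\eta\|f\|$ with $K=K(\lambda)$. Hence the spectral projection $P$ of $aJ$ onto $[\lambda-2K\eta,\lambda+2K\eta]$ satisfies $\|Pf\|^2\ge\frac34\|f\|^2$. By the Cauchy--Schwarz inequality, $\sum_{n\in\supp f}\|P\delta_n\|^2\ge3/4$. So $\|P\delta_n\|^2\ge n^{-2}$ for some $n\in\supp f$. For small $\eta$ we have $\|P\delta_n\|^2\le\nu_n(I/A_n)$.

(ii) Fix $\eta>0$. There are $\lambda\in I$ and $c>0$ such that $\nu_n([\lambda-\eta,\lambda+\eta]/A_n)\ge cn^{-5}$ for infinitely many $n$. Let $g$ be a smooth function equal to $1$ on $[\lambda-\eta,\lambda+\eta]$ and supported in $[\lambda-2\eta,\lambda+2\eta]$. For these $n$ we have $\|g(A_nJ)\delta_n\|^2\ge cn^{-5}$.

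Fix $\kappa'\in(\kappa,1)$. The $r$-th derivative of $t\mapsto g(A_nt)$ is $O(n^{r\kappa})$ for every $r$. By Jackson's theorem, this function can be approximated on $[-\|J\|,\|J\|]$ within $O(n^{-5})$ by a polynomial $G_n$ of degree at most $n^{\kappa'}$. The vector $f_n=G_n(J)\delta_n$ is supported in $|k-n|\le n^{\kappa'}$. For large $n$ as above it is nonzero, and $\|(A_nJ-\lambda)f_n\|\le3\eta\|f_n\|$. By \eqref{conv}, $v_n=A^{-1/2}f_n$ then satisfies $\|(C-\lambda)v_n\|\le4\eta\|v_n\|$ for large $n$. Hence $\sess(C)$ contains a point within $4\eta$ of $I$, and $\eta$ is arbitrary.
\end{proof}

For a modulation of birth and death type, $u_{n+1}=-\sqrt{p_n/q_{n+1}}\,u_n$ defines a solution of $Ju=0$. Every nonzero solution has exponent $\pm\gamma(0)$, so
\begin{equation}\label{drift}
 \gamma(0)=\tfrac12\,|\E\log(p_0/q_0)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}]
In Steps 1--3 we assume $\kappa<1$. Put $I_l=(1/A_{l+1},1/A_l]$. Let $G_\pm$ be the event that, for some $M$, there are pairs $(k,l)$ with $l$ arbitrarily large and
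\begin{equation}\label{res}
 0\le k\le Ml,\qquad\nu_k(\pm I_l)\ge l^{-4}.
\end{equation}

\emph{Step 1. If $\PP(G_+)>0$, then $[0,\infty)\subset\sess(C)$ almost surely.}
Let $I\subset(0,\infty)$ be a compact interval of positive length, and choose $0<s<t$ with $[s^\kappa,t^\kappa]$ in its interior. Let $\Omega_N$ be the event that $\nu_n(I/A_n)\ge n^{-5}$ for some $n\ge N$. Pick $\omega\in G_+$ at which the ergodic theorem holds for $1_{\Omega_N}$ in both directions of time.

Let $(k,l)$ satisfy \eqref{res} at $\omega$, with $l$ large. For each integer $n\in[sl,tl]$ we have $n\ge N$, $I_l\subset I/A_n$ and $l^{-4}\ge n^{-5}$. The measure $\nu_n$ at $T^{k-n}\omega$ is the measure $\nu_k$ at $\omega$. Therefore $T^j\omega\in\Omega_N$ for \emph{every} integer $j\in[k-tl,k-sl]$. The endpoints of this interval are $O(l)$, so by the ergodic theorem the number of visits to $\Omega_N$ in it is $(t-s)l\,\PP(\Omega_N)+o(l)$. Hence $\PP(\Omega_N)=1$ for every $N$. By Proposition~\ref{weyl}(ii), $\sess(C)$ meets $I$ almost surely. Now let $I$ run over intervals with rational endpoints.

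\emph{Step 2.} If $\PP(G_+)=0$, then almost surely, for every $M$ and all large $n$,
\[
 \nu_n\big((0,M/A_n]\big)\le\sum_{l\ge c(M)n}l^{-4}=O(n^{-3}).
\]
By Proposition~\ref{weyl}(i), $\sess(C)\cap(0,\infty)=\emptyset$. This argument and Step~1 apply equally to $G_-$. If both events are null, then $\nu_n([-M,M]/A_n)=O(n^{-3})$, because $\nu_n(\{0\})=0$. In that case $\sess(C)=\emptyset$. This proves the first assertion.

\emph{Step 3. If both events are null, then $\gamma(0)>0$.}
Almost surely $\nu_0(\pm I_l)<l^{-4}$ for large $l$, so $\int t^{-2}d\nu_0(t)<\infty$. Thus $Ju=\delta_0$ has a solution in $\ell^2(\Z)$. It follows that $Ju=0$ has a nonzero real solution that tends to zero at $+\infty$, or one that tends to zero at $-\infty$. By ergodicity one of these events has probability one, and by symmetry we may assume it is the first.

By constancy of the Wronskian this solution is unique up to a factor. So
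\[
 \psi(\omega)=\log\big(\|(u_1,u_0)\|/\|(u_0,u_{-1})\|\big)
\]
is a well-defined bounded measurable function, and its ergodic sums tend to $-\infty$. By Atkinson's theorem \cite{At}, the ergodic sums of an integrable function with mean zero almost surely have $0$ as a limit point. Hence $\E\psi<0$, and $u$ decays exponentially. Since $\det\mathcal T_n(0)$ is bounded away from zero, $\gamma(0)>0$.

\emph{Step 4. The case $\theta=1/2$.} Consider the modulation $\widetilde\alpha_{2n}=\sqrt{q_n}$, $\widetilde\alpha_{2n+1}=\sqrt{p_n}$, $\widetilde\beta=0$. With a random parity of the origin, it is stationary and ergodic on $\Omega\times\{0,1\}$. Its two-step transfer matrices at energy $0$ are diagonal, and its Lyapunov exponent there is $\frac14|\E\log(p_0/q_0)|=\gamma(0)/2$. The entries of $2^{\kappa/2}D$ differ by $O(n^{\kappa/2-1})$ from those of the matrix \eqref{model} built from this modulation and the exponent $\kappa/2<1$. The difference is compact. So Steps 1--3 describe $\sess(D)$, and Proposition~\ref{sa} gives the first two assertions for $C$.

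\emph{Step 5. Singularity.} Let $u(z)$ and $\widetilde u(z)$ solve $(Ju)_n=zu_n/A_n$, $n\ge0$, with $(u_0,u_{-1})=(1,0)$ and $(\widetilde u_0,\widetilde u_{-1})=(0,1)$. For $n\ge1$ these are polynomials with only real zeros, and $\widetilde u_n/u_n$ is $\alpha_{-1}$ times a diagonal entry of the resolvent of a finite section of $C$. Hence
\[
 |u_n(0)|\le|u_n(i)|,\qquad|\widetilde u_n(0)|\le|\widetilde u_n(i)|\le K|u_n(i)|,
\]
and so $\limsup n^{-1}\log|u_n(i)|\ge\gamma(0)$ almost surely.

For fixed $x\in\R$ and $L$, the transfer matrix of our equation over $[k,k+L)$ differs by $o(1)$, as $k\to\infty$, from $\mathcal T_L(0)$ evaluated at $T^k\omega$. Split $[0,n)$ into blocks of length $L$, average over the $L$ offsets, and apply the ergodic theorem. Letting $L\to\infty$, we find that almost surely $\limsup n^{-1}\log|u_n(x)|\le\gamma(0)$ for all real $x$. Furthermore,
\[
 \log|u_n(i)|=\int\frac{\log|u_n(x)|}{\pi(1+x^2)}\,dx,\qquad\frac1n\log|u_n(x)|\le K+\log(1+|x|).
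\]
Fatou's lemma now gives $\limsup n^{-1}\log|u_n(x)|=\gamma(0)$ for Lebesgue almost every $x$. On the other hand, the polynomials $u_n/\sqrt{A_n}$ are orthonormal in $L^2(\mu)$, so $\sum_{n\ge1} u_n(x)^2/(n^2A_n)<\infty$ for $\mu$-almost every $x$. Therefore $\mu$ is singular if $\gamma(0)>0$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Birth and death processes}

The generator
\[
 (Qf)_n=\mu_nf_{n-1}-(\lambda_n+\mu_n)f_n+\lambda_nf_{n+1},\qquad f_{-1}=0,
\]
is taken on its maximal domain in $\ell^2(\pi)$, where $\pi_n=\lambda_0\cdots\lambda_{n-1}/(\mu_1\cdots\mu_n)$. The unitary map $f_n\mapsto(-1)^n\sqrt{\pi_n}f_n$ turns $-Q$ into the Jacobi matrix with $a_n=\sqrt{\lambda_n\mu_{n+1}}$ and $b_n=\lambda_n+\mu_n$. For the rates \eqref{rates} this is \eqref{model} with $\theta=1/2$. Any other choice of $\mu_0\ge0$ changes only $b_0$, and so preserves the essential and the absolutely continuous spectrum.

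Since $C\ge0$, Theorem~\ref{D}(i) follows from Theorem~\ref{C} and \eqref{drift}.

\begin{proof}[Proof of Theorem~\ref{D}\textup{(ii)}]
Multiplying $J$ by a positive constant does not affect \eqref{test}, so we may assume $\E s_0=\E r_0=1$. We first estimate $\gamma(-y^2)$ for small $y>0$. As $J\ge0$, formulas \eqref{ricc} and \eqref{gm} extend to $z=-y^2$.

The numbers $\zeta_n=q_n\widehat m_n(-y^2)$ satisfy $\zeta_n=q_n/(p_n+q_n+y^2-p_n\zeta_{n+1})$. They are limits of the finite continued fractions given by this recursion, so $0<\zeta_n<1$. Define $Z_n>0$ by $1/\zeta_n=1+yr_{n-1}Z_n$. Since $\E\log\alpha_0=\E\log q_0$, we get
\[
 Z_n=ys_n+\frac{Z_{n+1}}{1+yr_nZ_{n+1}},\qquad\gamma(-y^2)=\E\log(1+yr_0Z_1).
\]
The right side of the recursion is bounded and increasing in $Z_{n+1}$. Taking essential suprema and infima in it shows that $c\le Z_n\le K$, uniformly for $y\le1$.

Put $X_n=Z_{n+1}(1+yr_nZ_{n+1})^{-1/2}=Z_{n+1}+O(y)$. The recursion reads
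\begin{equation}\label{Z}
 Z_n-Z_{n+1}=y(s_n-r_nX_n^2),
\end{equation}
so $\E r_0X_0^2=1$. From $\log(1+t)=t(1+t)^{-1/2}+O(t^3)$ we get $\gamma(-y^2)=y\,\E r_0X_0+O(y^3)$. Consequently
\[
 \Theta(y):=1-\frac{\gamma(-y^2)}y=\frac12\E\,r_0(X_0-1)^2+O(y^2).
\]
With $Y_n=Z_n-1$ and $e(y)=\E Y_0^2$, this gives
\begin{equation}\label{theta}
 c\,e(y)-Ky^2\le\Theta(y)\le K(e(y)+y^2).
\end{equation}

Next we compare $e(y)$ with the variances of $S_L$. By \eqref{Z},
\[
 Y_n=(1-y\tau_n)Y_{n+1}+y(s_n-r_n)+O(y^2),\qquad\tau_n=r_n(Z_{n+1}+1)\in[c,K].
\]
Summing over $0\le n<L$ yields
\begin{equation}\label{low}
 y^2\,\E S_L^2\le K(e(y)+y^2)\qquad(L\le1/y).
\end{equation}
Iterating the same relation and summing by parts yields $|Y_0|\le Ky^2\sum_Le^{-cyL}|S_L|+Ky$. Therefore
\begin{equation}\label{up}
 e(y)\le Ky^3\sum_{L=1}^\infty e^{-cyL}\,\E S_L^2+Ky^2.
\end{equation}
Multiply both estimates by $y^{-2/\kappa}$. Integrate \eqref{low} over $[1/(L+1),1/L]$ and sum over large $L$, and integrate \eqref{up} over a right neighbourhood of $0$. Since $2/\kappa<3$, we conclude from \eqref{theta} that $\sum_LL^{2/\kappa-4}\E S_L^2<\infty$ if and only if $\Theta(y)y^{-2/\kappa}$ is integrable at $0$. Also $\E S_L^2=o(L^2)$ by the ergodic theorem, so \eqref{up} and \eqref{theta} give $\Theta(y)\to0$ as $y\to0$.

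Finally we pass to positive energies. By \eqref{thouless} and $J\ge0$, the function $k\mapsto\gamma(k^2)$ on $\CC_+$ is the Poisson integral of its boundary values. Thus
\[
 \frac{\gamma(-y^2)}y=\frac2\pi\int_0^\infty\frac{\gamma(k^2)}{k^2+y^2}\,dk\qquad(y>0).
\]
Letting $y\to0$ shows that $\frac2\pi\int_0^\infty\gamma(k^2)k^{-2}dk=1$. Hence
\[
 \Theta(y)=\frac2\pi\int_0^\infty\frac{\gamma(k^2)}{k^2}\,\frac{y^2}{k^2+y^2}\,dk.
\]
Since $1<2/\kappa<3$, Fubini's theorem gives
\[
 \int_0^\infty\Theta(y)\,y^{-2/\kappa}\,dy=c_\kappa\int_0^\infty\gamma(t)\,t^{-1-1/\kappa}\,dt
\]
with $0<c_\kappa<\infty$. Both integrals converge at infinity, and the equivalence follows.
\end{proof}

For the last part we use a unitary representation of $SL(2,\R)$, in the spirit of Furstenberg \cite{Fu}.

\begin{proof}[Proof of Theorem~\ref{D}\textup{(iii)}]
If $p_0=q_0$ is non-random, then $\gamma=0$ on $[0,4p_0]$ and \eqref{test} holds. If $p_0=q_0$ and $\kappa>1$, then \eqref{test} follows from part (ii) with $r_n=1$ and $s_n=1/p_n$, because $\E S_L^2=O(L)$. In view of Corollary~\ref{B}, it remains to show that one of these two cases occurs whenever $\mu$ is not almost surely singular.

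Put $\zeta_n=\mu_nm_n$. By Fubini's theorem, there is a set of positive measure of points $x>0$ such that all boundary values $\zeta_n=\zeta_n(x+i0)$ exist almost surely and $\PP(\im\zeta_0>0)>0$. Fix such an $x$. By \eqref{ricc},
\[
 \zeta_n=g_n(\zeta_{n+1}),\qquad g_n(\zeta)=-\Big(\frac{p_n}{q_n}(\zeta-1)-1+\frac{x}{A_nq_n}\Big)^{-1}.
\]
The automorphism $g_n$ of $\CC_+$ is independent of $\zeta_{n+1}$.

The kernel $k(\zeta,\xi)=4\im\zeta\,\im\xi/|\zeta-\bar\xi|^2$ on $\CC_+$ is the squared modulus of the normalized Szeg\H{o} kernel. So it is positive definite and invariant under automorphisms. Hence there are unit vectors $\Phi(\zeta)$ spanning a Hilbert space, with $\langle\Phi(\zeta),\Phi(\xi)\rangle=k(\zeta,\xi)$, and unitary operators $W(g)$ with $W(g)\Phi(\zeta)=\Phi(g\zeta)$. Set $\Phi=0$ on $\R\cup\{\infty\}$ and $v_n=\E\Phi(\zeta_n)$. Then $v_n=\E[W(g_n)]v_{n+1}$.

Let $g_n'$ be an independent copy of $g_n$, and let $h_n=g_n^{-1}\circ g_n'$. Then
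\[
 \|v_{n+1}\|^2-\|v_n\|^2=\tfrac12\,\E\|W(h_n)v_{n+1}-v_{n+1}\|^2.
\]
So the right sides are summable, and $\|v_n\|\ge\|v_0\|=:2\delta$. Since $k>0$, we have $\delta>0$.

For a fixed automorphism $h$ put $\Sigma_n(h)=\sum_{j\in\Z}\E\,k(h^j\zeta_{n+1},\zeta_{n+1})$, where $k$ is set to $0$ if $\zeta_{n+1}$ is real. Comparing $v_{n+1}$ with $N^{-1}\sum_{j=0}^{N-1}W(h^j)v_{n+1}$ gives
\[
 2\delta\le N\,\|W(h)v_{n+1}-v_{n+1}\|+\big(\Sigma_n(h)/N\big)^{1/2}.
\]
When $\Sigma_n(h)$ is finite, take $N=\lceil(1+\Sigma_n(h))/\delta^2\rceil$. We conclude that
\begin{equation}\label{sum}
 \sum_n\E\,\big(1+\Sigma_n(h_n)\big)^{-2}<\infty.
\end{equation}

The map $h_n$ is affine with slope $\sigma=p_n'q_n/(q_n'p_n)$, so $k(h_n^j\zeta,\zeta)\le4e^{-|j\log\sigma|}$. If $p_0/q_0$ were random, then $\Sigma_n(h_n)\le K$ would hold with probability bounded below, contrary to \eqref{sum}. Hence $p_0/q_0$ is constant. By Theorem~\ref{C} and \eqref{drift}, this constant is $1$.

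Suppose now that $p_0=q_0$ is random. We must show that $\kappa>1$. The map $h_n$ is the translation by $\tau=x(1/p_n'-1/p_n)/A_n$, and $|\tau|\ge cx/A_n$ with probability bounded below. Since $\sum_jk(\zeta+j\tau,\zeta)\le1+2\pi\im\zeta/|\tau|$, it follows from \eqref{sum} that
\[
 \sum_n\big(1+A_n\,\E\im\zeta_{n+1}(x)\big)^{-2}<\infty.
\]
This sum is bounded on some bounded set $\mathcal F\subset(0,\infty)$ of positive measure. By Jensen's inequality,
\begin{equation}\label{sum2}
 \sum_n\Big(1+\frac{A_n}{|\mathcal F|}\,\E\int_{\mathcal F}\im\zeta_{n+1}(x)\,dx\Big)^{-2}<\infty.
\end{equation}

To bound the integral, write $\zeta_n(z)=\int_{[0,\infty)}(t-z)^{-1}d\tau_n(t)$. For $s>0$, the number $\zeta_n(-s)$ is the limit of the finite continued fractions generated by
\[
 \zeta_k=\big(2+s/(A_kp_k)-\zeta_{k+1}\big)^{-1},\qquad k\ge n.
\]
Hence $\zeta_n(-s)\le1$. By monotonicity, $\zeta_n(-1)$ is at least the smaller root of $\zeta+1/\zeta=2+K/A_n$, so $1-\zeta_n(-1)\le KA_n^{-1/2}$. Therefore
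\[
 \int_{\mathcal F}\im\zeta_n(x)\,dx\le K\int\frac{d\tau_n(t)}{t(t+1)}=K\big(\zeta_n(0-)-\zeta_n(-1)\big)\le KA_n^{-1/2}.
\]
Now \eqref{sum2} gives $\sum_n1/A_n<\infty$, that is, $\kappa>1$.
\end{proof}

By Remark~\ref{pure}, whenever \eqref{test} holds, almost surely $Q$ has purely absolutely continuous spectrum in $(-\infty,0)$ for almost every choice of $\mu_0\ge0$. This is the behaviour that Roehner and Valent expected. For comparison, the almost monotonicity and divergence conditions of \cite[Theorem~4]{Sw} hold for the rates \eqref{rates} only if $p=q$ is constant and $\kappa\le1$.

\subsection{Chihara's conjecture}

Taking $q=p$ in Theorem~\ref{D}, we obtain the conclusion of Chihara's conjecture for a class of matrices with no monotonicity or smoothness.

\begin{cor}
Let $p_n$ be a stationary ergodic sequence lying between two positive constants, and let $0<\kappa<2$. Define $C$ by
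\[
 b_n=2(n+1)^\kappa p_n,\qquad\frac{a_n^2}{b_nb_{n+1}}=\frac14.
\]
Then $C$ is self-adjoint and $\sess(C)=[0,\infty)$ almost surely. If the $p_n$ are independent and not constant, then almost surely $\mu$ is singular for $\kappa\le1$, while $\mu'>0$ almost everywhere on $(0,\infty)$ for $\kappa>1$.
\end{cor}

\section{Examples}\label{examples}

\begin{example}\label{dimer}
Let $\alpha_n=1$, and let $\beta_{2n}=\beta_{2n+1}$ be independent fair choices from $\{0,1\}$, with a random parity of the origin. This is the random dimer model, and $J$ has pure point spectrum \cite{DG}. The energy $0$ is critical, and $\gamma(t)=O(t^2)$ by \cite{JSS}. Let $A_n=(n+1)^\kappa$ with $1/2<\kappa<1$. By Corollary~\ref{B}, the absolutely continuous spectrum of $C$ is almost surely $\R$.
\end{example}

\begin{example}
In Theorem~\ref{D}(ii), suppose that $\E S_L^2$ is comparable to $L^{2H}$ with $0<H<1$. Then \eqref{test} holds exactly when $\kappa>2/(3-2H)$. Independent resistances and unit masses give $H=1/2$ and the threshold $\kappa=1$. Long-range positive correlations move the threshold towards $2$.
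\end{example}

\begin{example}\label{hardy}
Let $p_n=q_n=1$ and $A_n=(n+1)^2$. Then $\gamma=0$ on $[0,4]$, but Hardy's inequality gives $C\ge1/4$. So the conclusions of Theorems~\ref{A} and~\ref{C} fail. Here the increments of $A_n^{1/4}$ belong to $\ell^r$ for every $r>2$. Thus for $\theta=1/2$ the exponent $2$ in condition (b) cannot be increased, and $\kappa=2$ cannot be included.
\end{example}

\end{document}
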